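\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\nsfw{\mathop{\mathrm{nsfw}}}
\newcommand\crn{\mathop{\mathrm{cr}}}
\newcommand\mcr{\mathop{\mathrm{mcr}}}
\newcommand\Tex{\mathop{\mathrm{Tex}}}
\newcommand\ZZ{\mathbb{Z}_2}

\begin{document}

\title{Homological face-width and the crossing number of graphs on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A polynomial-time algorithm is given that approximates the crossing number within a factor $O(g^2\Delta^2)$ for every graph of maximum degree $\Delta$ embedded in a surface of Euler genus $g$, orientable or not. For the minor crossing number the factor is $O(g^2)$, whatever the degrees. This answers two questions of Chimani, Hlin\v{e}n\'y and Salazar.
\end{abstract}

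\section{Introduction}

By a \emph{surface} we mean a closed connected 2-manifold $\Sigma$, orientable or not. Its \emph{Euler genus} is two minus its Euler characteristic. For a graph $G$ embedded in $\Sigma$, the \emph{non-separating face-width} $\nsfw(G)$ is the least number of points that $G$ shares with a simple closed curve whose complement in $\Sigma$ is connected. Other terminology for embedded graphs follows \cite{MT}.

The \emph{crossing number} $\crn(G)$ is the least number of edge crossings in a drawing of $G$ in the plane. The \emph{minor crossing number} $\mcr(G)$, introduced in \cite{BFM}, is the least crossing number of a graph that has $G$ as a minor. Thus $\mcr(G)\le\crn(G)$. The \emph{toroidal expanse} $\Tex(G)$ is the largest product $pq$, with $p,q\ge3$, such that the Cartesian product of a $p$-cycle and a $q$-cycle (the \emph{toroidal $p\times q$ grid}) is a minor of $G$. It is $0$ if there is no such minor.

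Computing the crossing number is NP-hard already for planar graphs with one extra edge \cite{CM13}, and hence for graphs in the torus. For general $n$-vertex graphs of maximum degree $\Delta$, the best approximation ratio we know of is $2^{O(\log^{7/8}n\log\log n)}\Delta^{O(1)}$, due to Chuzhoy and Tan \cite{CT}. Ratios independent of $n$ were obtained for graphs in the projective plane \cite{GHLS}, in the torus \cite{HS}, and then in all orientable surfaces \cite{HC,CHS}. The most general of these results is that of Chimani, Hlin\v{e}n\'y and Salazar \cite{CHS}. On the sphere with $h$ handles their ratio is of order $16^h\Delta^4$, and it improves to order $8^h\Delta^2$ once the face-width exceeds a bound of order $2^h\Delta$. They left open whether such an algorithm exists for non-orientable surfaces, and whether the exponential dependence on the genus can be replaced by a polynomial one. To our knowledge, the first question was open even for the Klein bottle. We answer both affirmatively, with no assumption on the face-width.

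\begin{theorem}
\label{thm:cr}
There is a polynomial-time algorithm that, given a graph $G$ of maximum degree $\Delta$ embedded in a surface of Euler genus $g$, draws $G$ in the plane with $O(g^2\Delta^2)\cdot\crn(G)$ crossings.
\end{theorem}

The surface is part of the input, and all constants hidden in our notation are absolute. If the surface is fixed, the embedding need not be supplied, since it can be found in linear time \cite{Mo99}. Theorem~\ref{thm:cr} is a consequence of our main result, in which the degrees play no role.

\begin{theorem}
\label{thm:main}
There is a polynomial-time algorithm that, given a graph $G$ embedded in a surface of Euler genus $g$, finds a graph containing $G$ as a minor and draws it in the plane with $O(g^2)\cdot\mcr(G)$ crossings.
\end{theorem}

The structural part of \cite{CHS} says that $\crn(G)$ and $\Tex(G)$ differ by a factor of order at most $8^h\Delta^2$, again when the face-width exceeds a bound of order $2^h\Delta$. Both of these exponentials can be removed as well.

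\begin{theorem}
\label{thm:tex}
Let $G$ be a graph of maximum degree $\Delta$ embedded in an orientable surface of Euler genus $g\ge2$. If\/ $\nsfw(G)\ge 27g$, then
$$\tfrac1{12}\Tex(G)\le\mcr(G)\le 113\,g^2\Tex(G)\qquad\text{and}\qquad \crn(G)\le 29\,g^2\Delta^2\Tex(G).$$
\end{theorem}

The exponentials in \cite{CHS} arise because the handles are cut one after another, and each cut may halve the width of the embedding. Our approach comes from the work of Krakovski and Mohar \cite{KM}, who showed that $\nsfw(G)\ge7$ forces a $K_6$-minor on every surface other than the sphere. Their bound is free of the genus because they measure width homologically. They take a shortest non-separating face-chain, use the 3-path condition to surround it by a cylinder of disjoint cycles, and use the rest of the surface only to link the two ends of that cylinder. We apply this scheme to $O(g)$ homology classes, each separately, so that no loss accumulates. A parity argument then converts homological width into crossings, at a rate independent of the surface.

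Several other ingredients have precedents. Drawings obtained by cutting a surface open appear in \cite{BPT,CHS}. Shortening a cut graph by exchanging a path is an idea of Erickson and Har-Peled \cite{EH}, and disjoint cycles are obtained from distance layers in \cite{BMR}. Re-embedding at separations of order two is the basis of edge insertion algorithms \cite{GMW,CM11}. The comparison of crossing parities with the intersection form of a surface is in the spirit of Cairns and Nikolayevsky \cite{CN}.

The graph $G$ is always finite and simple; auxiliary graphs may have loops and parallel edges. Since components can be drawn separately, we take $G$ to be connected. Embeddings are 2-cell unless we say otherwise, and are given by a rotation system and a signature. Drawings are in general position. An \emph{expansion} of $G$ is a graph $G'$ together with disjoint subtrees $T_v$ ($v\in V(G)$) that cover $V(G')$ and whose contraction gives exactly $G$. The edges of $G'$ outside these trees are identified with the edges of $G$. Every graph with a $G$-minor contains an expansion of $G$, so $\mcr(G)$ is the least crossing number of an expansion.

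\section{Face-chains and frames}
\label{sec:frames}

Let $G$ be embedded in a surface $\Sigma$ of Euler genus $g\ge1$. The space $H=H_1(\Sigma;\ZZ)$ has dimension $g$ and carries the intersection form $a\cdot b$, which is symmetric and non-degenerate. An \emph{even subgraph} is a set of edges that has even degree at every vertex; such sets are added modulo 2. We write $[C]\in H$ for the class of an even subgraph or closed walk $C$. Every class is represented by an even subgraph of $G$, and a cycle is non-separating precisely when its class is non-zero. For a face $F$, let $\partial F$ be the set of edges that occur exactly once on its facial walk.

A \emph{corner} at a vertex $v$ is an angle between consecutive edges at $v$. The \emph{vertex-face graph} $R$ has a vertex for each vertex and each face of $G$, and an edge for each corner, joining its vertex to its face. It is embedded in $\Sigma$ so that it meets $G$ only in $V(G)$ and each of its faces contains exactly one edge of $G$. A walk in $R$ is a \emph{face-chain}. The \emph{length} of a closed face-chain is the number of its visits to $V(G)$. For $U\subseteq V(G)$, let $R[U]$ be the subgraph of $R$ induced by $U$ and all faces of $G$.

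A \emph{passage} at $v$ is an unordered pair $p$ of distinct corners at $v$. It \emph{joins} the faces containing these corners, which may coincide. A passage divides the edges at $v$ into two intervals. For an even subgraph $C$ of $G$, let $C(p)\in\ZZ$ be the parity of the number of edges of $C$ in either interval. For every closed face-chain $\gamma$ we have
\begin{equation}
\label{eq:passages}
[C]\cdot[\gamma]=\sum_p C(p),
\end{equation}
where $p$ runs over the passages traversed by $\gamma$, with multiplicity. Observe that $\partial F(p)=1$ if and only if exactly one corner of $p$ lies in $F$.

\begin{lemma}
\label{lem:avoid}
Let $U\subseteq V(G)$ and $a\in H$. If $a\cdot[\gamma]=0$ for every closed face-chain $\gamma$ in $R[U]$, then $a$ is represented by an even subgraph of $G-U$.
\end{lemma}

\begin{proof}
Let $C$ be an even subgraph of $G$ in the class $a$. By (\ref{eq:passages}), we can label the faces by $x_F\in\ZZ$ so that $x_F+x_{F'}=C(p)$ whenever $p$ is a passage at a vertex of $U$ joining $F$ and $F'$. Then $C'=C+\sum_F x_F\,\partial F$ has class $a$, and $C'(p)=0$ for all these passages. Taking the two corners on either side of an edge, we see that $C'$ has no edge at a vertex of $U$. (At a vertex of degree one this holds for every even subgraph.)
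\end{proof}

A \emph{frame} is a minimal connected subgraph $Y$ of $R$ whose cycles span $H$. We put $Z(Y)=V(Y)\cap V(G)$ and call $|Z(Y)|$ the \emph{size} of $Y$.

\begin{lemma}
\label{lem:frame}
Frames have the following properties.
\begin{enumerate}
\item[\rm(a)] If\/ $Y$ is a frame, then each class in $H$ is represented by exactly one even subgraph of\/ $Y$, and $\Sigma\setminus Y$ is an open disk. In particular, $Z(Y)$ meets every non-contractible cycle of $G$.
\item[\rm(b)] If $Z\subseteq V(G)$ meets every non-contractible cycle of $G$, then a frame $Y$ with $Z(Y)\subseteq Z$ exists and can be found in polynomial time.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $Y$ had a non-empty even subgraph of class $0$, then deleting one of its edges would preserve both connectivity and the span. So representatives are unique, and the cycle space of $Y$ has dimension $g$. It also follows that $\Sigma\setminus Y$ is connected, since otherwise the boundary of a component would be such an even subgraph. The complement of a regular neighbourhood of $Y$ has Euler characteristic $(2-g)-(1-g)=1$, so it is a disk.

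(b) By Lemma~\ref{lem:avoid} and non-degeneracy, the cycles of $R[Z]$ span $H$. Suppose that two different components of $R[Z]$ contain cycles $\gamma_1$ and $\gamma_2$ of non-zero class. Let $\mathcal F$ be the set of faces in the component of $\gamma_1$, and let $B=\sum_{F\in\mathcal F}\partial F$. All faces at a vertex of $Z$ belong to the same component, so $B$ is an even subgraph of $G-Z$. It is therefore a sum of cycles of $G-Z$, each bounding a disk. The sum of these disks, as a set of faces, has boundary $B$, so it is $\mathcal F$ or the complement of $\mathcal F$. Hence some $\gamma_i$ visits a face in one of the disks. Since $\gamma_i$ avoids $G-Z$, it stays in that disk, a contradiction.

Thus a single component of $R[Z]$ spans $H$. We obtain a frame by deleting edges and vertices from it as long as possible.
\end{proof}

Let $Y$ be a frame. It has minimum degree at least two. Its \emph{nodes} are its vertices of degree at least three; if $Y$ is a cycle, we declare one vertex to be a node. The nodes divide $Y$ into paths and cycles, called \emph{branches}. As the cycle space has dimension $g$, there are at most $2g$ nodes and at most $3g$ branches. For a branch $\sigma$, let $Z_\sigma$ be the set of vertices of $G$ in the interior of $\sigma$, and put
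$$k_\sigma=|Z_\sigma|,\qquad U_\sigma=Z(Y)\setminus Z_\sigma .$$
We write $Y-\sigma$ for $Y$ without the edges and interior vertices of $\sigma$.

The open set $A_\sigma=\Sigma\setminus(Y-\sigma)$ contains $G-U_\sigma$. It arises from the disk $\Sigma\setminus Y$ by regluing along $\sigma$, so it is a cylinder or a M\"obius strip. We call $\sigma$ \emph{2-sided} or \emph{1-sided} accordingly. The core of $A_\sigma$ is a closed curve that crosses $Y$ just once, at a point of $\sigma$. Let $a_\sigma$ be its class. Every closed curve in $A_\sigma$ has class $0$ or $a_\sigma$, and $a_\sigma\cdot a_\sigma=1$ if and only if $\sigma$ is 1-sided. For an even subgraph $D$ of $Y$,
\begin{equation}
\label{eq:dual}
a_\sigma\cdot[D]=1\quad\Longleftrightarrow\quad\sigma\subseteq D.
\end{equation}
We say that $\sigma$ is \emph{essential} if $a_\sigma\neq0$. In that case $\sigma$ lies on a cycle of $Y$, so $Y-\sigma$ is connected. By (\ref{eq:dual}), the cycles of $Y-\sigma$ span the hyperplane orthogonal to $a_\sigma$.

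Give weight $1$ to the vertices in $V(G)\setminus U_\sigma$ and weight $0$ to all other vertices of $R$. The \emph{$\sigma$-weight} of a face-chain is the total weight of the vertices it visits, with multiplicity. A closed face-chain $\gamma$ is \emph{$\sigma$-odd} if $a_\sigma\cdot[\gamma]=1$. The frame is \emph{taut} if, for every branch $\sigma$, every $\sigma$-odd closed face-chain has $\sigma$-weight at least $k_\sigma/2$. Taut frames take the place of the shortest non-separating face-chain of \cite{KM}.

\begin{lemma}
\label{lem:taut}
In polynomial time we can either confirm that a frame $Y$ is taut or find a frame of smaller size.
\end{lemma}

\begin{proof}
For each essential branch $\sigma$, a lightest $\sigma$-odd closed face-chain $\gamma$ is found by shortest path computations in the double cover of $R$ determined by $a_\sigma$. Suppose that its $\sigma$-weight is less than $k_\sigma/2$. The cycles of $(Y-\sigma)\cup\gamma$ span $H$. Since $[\gamma]\ne0$, the chain $\gamma$ meets $Y$. If it misses $Y-\sigma$, then it contains an interior vertex $x$ of $\sigma$. One of the two parts of $\sigma$ from $x$ to an end contains at most $k_\sigma/2$ vertices of $Z_\sigma\setminus\{x\}$, and we add that part. In either case we obtain a connected subgraph of $R$ that spans $H$ and has fewer than $|U_\sigma|+k_\sigma$ vertices in $V(G)$. It contains the required frame.
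\end{proof}

Every frame gives a drawing. To bound its number of crossings, put
$$\mu(Y)=\max\{(k_\sigma+2)(k_\tau+2)\;:\;a_\sigma\cdot a_\tau=1\},$$
where $\sigma=\tau$ is allowed. Such pairs exist, by (\ref{eq:dual}) applied to the even subgraph of $Y$ representing a non-zero class $a_\tau$.

\begin{theorem}
\label{thm:draw}
Given a frame $Y$, we can construct in polynomial time a drawing of an expansion of $G$ with at most $\frac92g^2\mu(Y)$ crossings.
\end{theorem}

\begin{proof}
Let $v\in Z(Y)$ have degree $d$ in $Y$. The edges of $Y$ divide a small disk around $v$ into $d$ sectors, each containing at least one edge of $G$. Replace $v$ by vertices $v_1,\dots,v_d$, placed in these sectors in cyclic order, each inheriting the edges of its sector. For $1\le i<d$, add a \emph{new} edge $v_iv_{i+1}$ that crosses the edge of $Y$ between the two sectors. Doing this for all $v\in Z(Y)$ gives an expansion $G^+$ embedded in $\Sigma$. Its old edges avoid $Y$, and each new edge crosses $Y$ once. A branch $\sigma$ is crossed by at most $k_\sigma+2$ new edges: one for each vertex of $Z_\sigma$ and at most one at each end.

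The old edges form a connected spanning subgraph of $G^+$. Otherwise, take the faces of $R$ that correspond to the old edges of one component. The two edges of $G$ that form a corner not in $Y$ still have a common end in $G^+$. So the boundary of this set of faces is a non-empty even subgraph of $Y$ of class $0$, contrary to Lemma~\ref{lem:frame}(a).

Let $T$ be a spanning tree of $G^+$ consisting of old edges, and let $C_e$ be the fundamental cycle of an edge $e\notin T$. If $e$ is old, then $C_e$ avoids $Y$ and $[C_e]=0$. If $e$ is new and crosses $\sigma$, then $[C_e]=a_\sigma$.

A small neighbourhood of $T$ is a disk, and each edge $e\notin T$ meets its boundary in two points. Place this disk in the sphere, and complete each such edge by a chord of the complementary disk. Two chords cross, once, precisely when their ends alternate. In $\Sigma$, the cycles $C_e$ and $C_f$ of distinct edges are disjoint outside the neighbourhood of $T$, so the ends alternate precisely when $[C_e]\cdot[C_f]=1$. The number of crossings is therefore at most $\frac12\sum(k_\sigma+2)(k_\tau+2)$, summed over the at most $9g^2$ ordered pairs with $a_\sigma\cdot a_\tau=1$.
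\end{proof}

\section{Homologous cycles on a surface}
\label{sec:cycles}

Both statements of this section are made under the following hypothesis.

\medskip
\noindent\textbf{(H1)} $Y$ is a taut frame, $\sigma$ is an essential branch of $Y$, and $k=k_\sigma$.
\medskip

Weights and odd face-chains refer to $\sigma$. Let $r$ be a vertex of $R$ of weight $0$. We denote by $d(r,x)$ the least weight of a face-chain from $r$ to $x$, the weight of $x$ included. For $j\ge1$, let $L_j(r)$ be the set of vertices $x$ of weight $1$ with $d(r,x)=j$. A face-chain can leave the ball $\{x: d(r,x)<j\}$ only through $L_j(r)$. If a vertex $v$ lies on a face $F$, then $d(r,F)\le d(r,v)\le d(r,F)+1$. Hence the values of $d(r,\cdot)$ at two vertices on a common face differ by at most one.

\begin{lemma}
\label{lem:layer}
Assume {\rm(H1)}. Let $r_1,\dots,r_t$ have weight\/ $0$, and let $1\le j\le\lceil k/4\rceil$. Suppose that every odd closed face-chain meets one of the balls $\{x:d(r_i,x)<j\}$. Then $G$ has a cycle of class $a_\sigma$ with all its vertices in $L=L_j(r_1)\cup\dots\cup L_j(r_t)$.
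\end{lemma}

\begin{proof}
Suppose that an odd closed face-chain $\gamma$ avoids $L$. Then it lies entirely in one of the balls, say the one around $r_i$. For every vertex $x$ of $\gamma$, fix a lightest face-chain $P_x$ from $r_i$ to $x$. Each edge $xy$ of $\gamma$ forms with $P_x$ and $P_y$ a closed face-chain of weight at most $2(j-1)<k/2$. The classes of these chains add up to $[\gamma]$, so one of them is odd; this is the 3-path condition. We have a contradiction to tautness.

By Lemma~\ref{lem:avoid} with $U=V(G)\setminus L$, some even subgraph with all its vertices in $L$ has class $a_\sigma$. It lies in $G-U_\sigma\subseteq A_\sigma$, so each of its cycles has class $0$ or $a_\sigma$, and one of them has class $a_\sigma$.
\end{proof}

We say that a cycle $C$ of $G$ is \emph{near} a vertex $u$ if some face is incident both with $u$ and with a vertex of $C$.

\begin{theorem}
\label{thm:cycles}
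Assume {\rm(H1)}.
\begin{enumerate}
\item[\rm(a)] There is a sequence of $\lfloor k/8\rfloor$ cycles of $G$ of class $a_\sigma$ such that at most $12$ of its terms are near any one vertex.
\item[\rm(b)] If $\sigma$ is 2-sided, then the cylinder $A_\sigma$ contains $\lceil k/4\rceil$ pairwise disjoint cycles of $G$ homotopic to its core. They can be found in polynomial time.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) We may assume that $k\ge8$. The graph $Y-Z_\sigma$ has $k$ components, all of weight $0$, and the vertices of $Z_\sigma$ link them in a cyclic order. Choose $r_1,\dots,r_4$ in these components so that they divide $Z_\sigma$ into four runs of at most $\lceil k/4\rceil$ vertices. Then every vertex $x$ of $Y$ satisfies $d(r_i,x)\le\lceil k/8\rceil$ for some $i$.

Every odd closed face-chain meets $Y$. So Lemma~\ref{lem:layer} gives a cycle $C_j$ for each $j$ with $\lceil k/8\rceil<j\le\lceil k/4\rceil$, and there are at least $\lfloor k/8\rfloor$ such values. If $C_j$ is near $u$, then $|j-d(r_i,u)|\le1$ for some $i$. This leaves at most 12 values of $j$.

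(b) A closed curve in $A_\sigma$ has class $0$ or $a_\sigma$, and $a_\sigma\cdot a_\sigma=0$. So every odd closed face-chain meets $Y-\sigma$, which is connected and has weight $0$. Apply Lemma~\ref{lem:layer} with a single vertex $r_1$ of $Y-\sigma$ and with $j=1,\dots,\lceil k/4\rceil$. The resulting cycles lie in disjoint layers. They are non-contractible in $A_\sigma$, and hence homotopic to its core. Each can be found by examining a basis of cycles of the subgraph induced by its layer.
\end{proof}

\section{Nine cycles on a cylinder}
\label{sec:cylinder}

Many disjoint homologous cycles need not force any crossings, because the embedding may be a poor one. For example, a long prism embeds in the torus so that every second quadrangle is non-separating. In this section we show that either the cycles do force crossings or the embedding can be improved.

A \emph{sleeve} is a closed cylinder $Q\subseteq\Sigma$ together with disjoint non-separating cycles $C_1,\dots,C_9$ of $G$ that go around $Q$ in this order, where $C_1$ and $C_9$ form the boundary of $Q$. Let $P(Q)$ be obtained from $G\cap Q$ by contracting $C_1$ to a vertex $u$ and $C_9$ to a vertex $v$. The sleeve is \emph{flat} if $P(Q)+uv$ is planar. We shall use the fact that the part of $G$ in a connected union of closed faces is a connected graph.

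\begin{lemma}
\label{lem:sleeves}
A family of pairwise disjoint sleeves, none of them flat, has at most $2\mcr(G)$ members.
\end{lemma}

\begin{proof}
Take a drawing of an expansion $G'$ with $\mcr(G)$ crossings. For each crossed edge, mark a vertex $z$ of $G$ such that $T_z$ contains an end of that edge. At most $2\mcr(G)$ vertices are marked, so it suffices to show that a sleeve $Q$ without marked vertices is flat.

Since $C_1$ is non-separating, the closure of $\Sigma\setminus Q$ is connected. It therefore contains a path of $G$ from some $x\in V(C_1)$ to some $y\in V(C_9)$ that meets $Q$ only in $x$ and $y$. No edge of the expansion of $G\cap Q$ inside $G'$ is crossed. Hence the path yields a curve in the plane from $T_x$ to $T_y$ that meets the drawing of this expansion only at its ends. The curve contains a simple arc with the same ends. Thus $(G\cap Q)+xy$ is planar, and so is its minor $P(Q)+uv$.
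\end{proof}

\begin{theorem}
\label{thm:flat}
Given a frame $Y$ and a flat sleeve $Q$, we can find in polynomial time either an embedding of $G$ of smaller Euler genus, or an embedding of the same Euler genus together with a frame of smaller size than $Y$.
\end{theorem}

\begin{proof}
Let $P=P(Q)$. Take the part of $Q$ between $C_1$ and $C_3$, and collapse these two cycles to points $u$ and $u'$. This gives a connected graph $P_1$ in the sphere, in which $C_2$ separates $u$ from $u'$. We first claim:
\begin{itemize}
\item[(i)] $P_1$ does not contain three internally disjoint $(u,u')$-paths.
\end{itemize}
Three such paths would divide the sphere into three regions. Each region would be traversed by a subpath of $C_2$ joining the interiors of its two bounding paths, since otherwise it would contain a curve from $u$ to $u'$ avoiding $C_2$. The three interiors, the vertex $u$, and the connected part of $P$ from $C_3$ to $v$ would then give a $K_5$-minor in $P+uv$. This proves (i).

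By Menger's theorem, $u$ and $u'$ are separated in $P_1$ by a minimal set $S_1$ of at most two other vertices. As $P_1$ lies in the sphere, there is a simple closed curve $\Gamma_1$ that separates $u$ from $u'$ and meets $P_1$ exactly in $S_1$ (this is standard; cf.\ \cite[Lemma~3.2]{KM}). It goes around $Q$ strictly between $C_1$ and $C_3$, and can be found by inspecting the faces at $S_1$. In the same way we obtain $S_2$ and $\Gamma_2$ strictly between $C_7$ and $C_9$. Let $Q'\subseteq Q$ be the closed cylinder bounded by $\Gamma_1$ and $\Gamma_2$, and let $W=G\cap Q'$. Our second claim is:
\begin{itemize}
\item[(ii)] $W$ can be embedded in a cylinder $Q''$ so that it meets the two boundary circles exactly in $S_1$ and $S_2$, and so that some arc between these circles avoids $W$.
\end{itemize}
The component of $P-S_1$ containing $u$ is disjoint from $W$. By the minimality of $S_1$, it contains a neighbour of each vertex of $S_1$. The same holds for $v$ and $S_2$. Contracting these two components in $P+uv$, we see that $W$ remains planar when we add a vertex $u$ joined to $S_1$, a vertex $v$ joined to $S_2$, and the edge $uv$. Embed this graph in the sphere. Remove a thin open disk that contains $u$ and its edges to $S_1$ and has $S_1$ on its boundary, and do the same at $v$. What remains of $uv$ is the required arc. This proves (ii).

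Now replace $Q'$ by $Q''$. Since $|S_i|\le2$, the boundary circles can be glued so that the two copies of each vertex of $S_i$ are identified. We get an embedding of $G$ in a surface $\Sigma'$ of Euler genus $g$; its orientability may differ from that of $\Sigma$. If this embedding is not 2-cell, then the 2-cell embedding with the same rotation system and signature has smaller Euler genus, and we are done. Otherwise, put
$$Z'=\bigl(Z(Y)\setminus V(W)\bigr)\cup S_1\cup S_2 .$$
The set $Z(Y)$ meets each of the five cycles $C_3,\dots,C_7$ of $W$, so $|Z'|<|Z(Y)|$.

Let $K$ be a cycle of $G-Z'$. It lies either inside $Q''$ or outside $Q''$. In the first case it avoids the arc in (ii), so it is contractible. In the second case it avoids $Z(Y)$, so it bounds a disk in $\Sigma$. The cylinder $Q'$ avoids $K$ and contains non-separating cycles, so it is disjoint from that disk. Hence $K$ bounds a disk in $\Sigma'$ too. Lemma~\ref{lem:frame}(b), applied to $Z'$, completes the proof.
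\end{proof}

\section{Drawings in the plane}
\label{sec:plane}

Here we show that homological width forces crossings. The genus of $\Sigma$ does not enter the estimates.

Fix a drawing of an expansion $G'$ of $G$. For each edge $e$ of $G'$, choose a vertex $o(e)$ of $G$ such that $T_{o(e)}$ contains an end of $e$. An even subgraph $C$ of $G$ extends in a unique way, by edges of the trees $T_v$, to an even subgraph of $G'$. The extension depends linearly on $C$. Let $C_e\in\ZZ$ indicate whether it contains $e$. If $C_e=1$, then $C$ has an edge at $o(e)$. For even subgraphs $C,D$ of $G$, define
$$\xi(C,D)=\sum(C_eD_f+C_fD_e)\in\ZZ ,$$
with one term for each crossing of the drawing, $e$ and $f$ being the edges that cross there.

\begin{lemma}
\label{lem:identity}
There is a set $M$ of passages such that, for all even subgraphs $C,D$ of $G$,
\begin{equation}
\label{eq:identity}
[C]\cdot[D]=\xi(C,D)+\sum_{p\in M}C(p)D(p).
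\end{equation}
\end{lemma}

\begin{proof}
A \emph{ribbon surface} of $G$ consists of a disk for each vertex and a band for each edge. It defines an intersection form $\omega$ on the even subgraphs of $G$, which we first compute. Order the edges at each vertex $v$ linearly, by $<_v$, as they occur around its disk. At each end of a band, let the strand of $C$ enter the disk just before the strand of $D$. Inside the disk, the number of crossings of $C$ with $D$ has the parity of the number of pairs in which an entry point of $D$ precedes an entry point of $C$. Whether two strands must cross inside a band depends only on that band. So there are constants $\varepsilon_e\in\ZZ$ with
\begin{equation}
\label{eq:ribbon}
\omega(C,D)=\sum_v\ \sum_{f<_v e}C_eD_f+\sum_{e\in E(G)}\varepsilon_eC_eD_e .
\end{equation}

A neighbourhood of $G$ in $\Sigma$ is a ribbon surface whose form is $[C]\cdot[D]$. We get a second one by thickening the drawing of $G'$, letting one band pass over the other at each crossing. Each tree $T_v$ thickens to a disk, so this is a ribbon surface of $G$. Two systems of closed curves in the plane cross an even number of times. Hence the number of crossings of $C$ with $D$ within this ribbon surface has the same parity as the number of those caused by overlapping bands. In other words, its form is $\xi$.

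Add the expressions (\ref{eq:ribbon}) for these two ribbon surfaces. What remains is a sum of terms $C_eD_f+C_fD_e$, one for each pair of edges at a vertex on which the two orders disagree, and of terms $C_eD_e$. Assigning each term of the second kind to one end of $e$, we obtain
$$[C]\cdot[D]+\xi(C,D)=\sum_v\delta_v(C,D),$$
where $\delta_v$ is a symmetric bilinear form that depends only on the edges at $v$.

Fix $v$, number its corners $1,\dots,d$, and let $z_i$ be the sum of the two edges forming corner $i$. Then $\sum_iz_i=0$, and every even set of edges at $v$ is a sum of some of the $z_i$. Write the restrictions of $C$ and $D$ to the edges at $v$ as $\sum x_iz_i$ and $\sum y_iz_i$. For the passage $p=\{i,j\}$ we have $C(p)=x_i+x_j$ and $D(p)=y_i+y_j$. The matrix $m_{ij}=\delta_v(z_i,z_j)$ is symmetric and has zero row sums. Therefore
$$\delta_v(C,D)=\sum_{i,j}m_{ij}x_iy_j=\sum_{i<j}m_{ij}(x_i+x_j)(y_i+y_j).$$
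We let $M$ consist of the passages $\{i,j\}$ with $m_{ij}=1$, over all vertices $v$.
\end{proof}

Call a class $a\in H$ \emph{wide} if $a\cdot[\gamma]=0$ for every closed face-chain $\gamma$ of length at most two. This is the condition $\nsfw(G)\ge3$, imposed on one class only.

\begin{theorem}
\label{thm:near}
Let $C$ and $D$ be cycles of $G$ whose classes are wide, with $[C]\cdot[D]=1$. Then there are crossing edges $e,f$ of $G'$ such that $C$ is near $o(e)$ and $D$ is near $o(f)$.
\end{theorem}

\begin{proof}
If $\xi(C,D)=1$, then there are crossing edges with $C_e=D_f=1$, and we are done. So we may assume that the sum in (\ref{eq:identity}) equals $1$.

Let $F\ne F'$ be faces. We have $[\partial F]=0$, and $\partial F(p)\,\partial F'(p)=1$ exactly when $p$ joins $F$ and $F'$. Thus (\ref{eq:identity}), applied to $\partial F$ and $\partial F'$, shows:
\begin{itemize}
\item[(i)] The number of passages in $M$ that join $F$ and $F'$ has parity $\xi(\partial F,\partial F')$.
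\end{itemize}
A passage joining a face to itself is a closed face-chain of length one. Two passages joining the same two faces form a closed face-chain of length two. By (\ref{eq:passages}) and wideness we get:
\begin{itemize}
\item[(ii)] The values $C(p)$ and $D(p)$ depend only on the faces joined by $p$, and they vanish if these faces coincide.
\end{itemize}

Group the terms of $\sum_{p\in M}C(p)D(p)$ according to the faces joined by $p$. By (i) and (ii), there are faces $F\neq F'$ with $\xi(\partial F,\partial F')=1$ and a passage $p$ joining them with $C(p)=D(p)=1$. The vertex of $p$ lies on $C$, $D$, $F$ and $F'$. Since $\xi(\partial F,\partial F')=1$, there are crossing edges $e,f$ with $(\partial F)_e=(\partial F')_f=1$. Then $o(e)$ lies on $F$ and $o(f)$ lies on $F'$, as required.
\end{proof}

\begin{theorem}
\label{thm:product}
Let $\sigma$ and $\tau$ be branches of a taut frame, possibly equal, with $a_\sigma\cdot a_\tau=1$. Then
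$$\lfloor k_\sigma/8\rfloor\,\lfloor k_\tau/8\rfloor\le288\mcr(G).$$
\end{theorem}

\begin{proof}
We may assume that $k_\sigma,k_\tau\ge8$. The length of a closed face-chain is at least its weight, so tautness implies that $a_\sigma$ and $a_\tau$ are wide. Take a drawing of an expansion with $\mcr(G)$ crossings, and let $(C_i)$ and $(D_j)$ be the sequences given by Theorem~\ref{thm:cycles}(a) for $\sigma$ and $\tau$. Theorem~\ref{thm:near} assigns to each pair $(i,j)$ an ordered pair of crossing edges. There are at most $2\mcr(G)$ such ordered pairs, and each is assigned at most $12^2$ times.
\end{proof}

\section{Proofs of the main results}
\label{sec:main}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:cr}}

If $G$ is planar, we draw it without crossings. So let $c=\mcr(G)\ge1$. Every embedding of $G$ then has positive Euler genus. We start with the given embedding and any frame $Y$, and repeat the following steps.
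\begin{enumerate}
\item[(S1)] Apply Lemma~\ref{lem:taut} until $Y$ is taut.
\item[(S2)] For each essential 2-sided branch $\sigma$, compute the cycles of Theorem~\ref{thm:cycles}(b) and order them along $A_\sigma$. Any nine consecutive ones determine a sleeve. Test each of these sleeves for flatness, and stop if no branch yields a flat sleeve.
\item[(S3)] Apply Theorem~\ref{thm:flat} to a flat sleeve. If the Euler genus drops, choose any frame for the new embedding; otherwise take the smaller frame. Return to (S1).
\end{enumerate}
Every change lowers the pair (Euler genus, size of the frame) lexicographically. So there are at most $g|V(G)|$ changes. Since $g\le|E(G)|$, the running time is polynomial in the size of $G$. We output the drawing that Theorem~\ref{thm:draw} produces from the final embedding and frame. The final Euler genus is at most $g$, so it suffices to prove that $\mu(Y)\le10^5c$.

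Let $a_\sigma\cdot a_\tau=1$, where $k_\sigma\ge k_\tau$, and put $m=(k_\sigma+2)(k_\tau+2)$. If $k_\sigma\le7$, then $m\le81$. Otherwise we distinguish three cases.

\smallskip
\textbf{Case 1.} $k_\tau\ge8$. Since $k+2\le17\lfloor k/8\rfloor$ for $k\ge8$, Theorem~\ref{thm:product} gives $m\le17^2\cdot288\,c<10^5c$.

\smallskip
\textbf{Case 2.} $k_\tau\le7$ and $\sigma$ is 1-sided. Then $a_\sigma\cdot a_\sigma=1$. Case~1, applied to the pair $(\sigma,\sigma)$, gives $m\le(k_\sigma+2)^2<10^5c$.

\smallskip
\textbf{Case 3.} $k_\tau\le7$ and $\sigma$ is 2-sided. Let $q=\lceil k_\sigma/4\rceil$. The $q$ cycles examined in (S2) yield $\lfloor q/9\rfloor$ pairwise disjoint sleeves, none of them flat. By Lemma~\ref{lem:sleeves}, $q\le18c+8$. Hence $k_\sigma+2\le72c+34\le106c$, and $m\le954c$.

\smallskip
This proves Theorem~\ref{thm:main}.

Theorem~\ref{thm:cr} follows from it, together with $\mcr(G)\le\crn(G)$ and the next observation of Bokal, Fijav\v{z} and Mohar \cite{BFM}. We recall the proof, since we need the construction.

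\begin{lemma}
\label{lem:contract}
Let $G$ have maximum degree $\Delta\ge2$. A drawing of an expansion of $G$ with $N$ crossings can be turned, in polynomial time, into a drawing of $G$ with at most $\lfloor\Delta/2\rfloor^2N$ crossings.
\end{lemma}

\begin{proof}
For each $v$, choose a vertex $t_v$ of $T_v$ such that each component of $T_v-t_v$ is incident with at most half of the edges of $G$ at $v$. Place $v$ at $t_v$, and prolong its edges to $t_v$ by curves that run side by side along $T_v$. Each edge of the expansion is followed by at most $\lfloor\Delta/2\rfloor$ curves, and the curves cross only where the underlying edges do.
\end{proof}

\subsection{Proof of Theorem \ref{thm:tex}}

We use two results of Chimani, Hlin\v{e}n\'y and Salazar \cite{CHS}; for the second, see also \cite{HS}.

\begin{theorem}
\label{thm:chs}
The following statements hold.
\begin{enumerate}
\item[\rm(a)] Every graph $G$ satisfies $\Tex(G)\le12\crn(G)$.
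\item[\rm(b)] Let $\alpha$ and $\beta$ be simple closed curves in the torus that cross exactly once, and let $p,q\ge3$. If a graph in the torus has $p$ disjoint cycles homotopic to $\alpha$ and $q$ disjoint cycles homotopic to $\beta$, then it has the toroidal $p\times q$ grid as a minor.
\end{enumerate}
\end{theorem}

Applying (a) to all graphs that have $G$ as a minor gives $\Tex(G)\le12\mcr(G)$.

For the upper bounds, let $Y$ be a taut frame for the given embedding; one exists by Lemma~\ref{lem:taut}. Let $\sigma,\tau$ be branches attaining $\mu(Y)$. They are distinct and 2-sided, since $\Sigma$ is orientable.

We claim that $k_\sigma,k_\tau\ge9$. The even subgraph $D$ of $Y$ in the class $a_\sigma$ contains a non-separating cycle of $R$, and hence at least $27g$ vertices of $G$. There are at most $2g$ nodes and $3g$ branches, so $D$ contains a branch $\rho$ with $k_\rho\ge9$. By (\ref{eq:dual}), $a_\rho\cdot a_\sigma=1$. The choice of $\sigma$ and $\tau$ now gives $k_\tau\ge k_\rho\ge9$. By symmetry, $k_\sigma\ge9$.

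The set $A_\sigma\cup A_\tau$ arises from the disk $\Sigma\setminus Y$ by regluing along $\sigma$ and $\tau$. The two cores can be drawn as chords of this disk, and they cross exactly once because $a_\sigma\cdot a_\tau=1$. So $A_\sigma\cup A_\tau$ is a torus with one point removed. By Theorems~\ref{thm:cycles}(b) and~\ref{thm:chs}(b), $G$ has the toroidal $p\times q$ grid as a minor, where $p=\lceil k_\sigma/4\rceil\ge3$ and $q=\lceil k_\tau/4\rceil\ge3$. Hence
$$\mu(Y)\le(4p+2)(4q+2)\le25pq\le25\Tex(G).$$
Theorem~\ref{thm:draw} gives $\mcr(G)\le113\,g^2\Tex(G)$, and Lemma~\ref{lem:contract} then gives $\crn(G)\le29\,g^2\Delta^2\Tex(G)$. This proves Theorem~\ref{thm:tex}.

\end{document}
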